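\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{mathrsfs}

\newcommand{\MM}{\mathsf{MM}^{++}}
\newcommand{\Nm}{\mathrm{Nm}}
\newcommand{\Col}{\mathrm{Col}}
\newcommand{\otp}{\mathrm{otp}}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\T}{\mathscr T}
\newcommand{\N}{\mathscr N}
\newcommand{\W}{\mathscr W}
\newcommand{\K}{\mathscr K}
\newcommand{\F}{\mathscr F}
\newcommand{\D}{\mathscr D}
\newcommand{\X}{\mathscr X}

\swapnumbers
\theoremstyle{remark}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{MainLemma}[Theorem]{Main Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Fact}[Theorem]{Fact}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Notation}[Theorem]{Notation}
\newtheorem{Setup}[Theorem]{Setup}
\newtheorem{Conclusion}[Theorem]{Conclusion}

\title{Closed rainbow sets for type-bounded colorings}
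\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that under the forcing axiom $\MM$ every type-bounded coloring of the pairs from $\omega_2$ is one-to-one on the pairs from some closed set of order type $\omega_1$. This settles the case left open by Jakob and Zhang, who proved the consistency of the corresponding statement for countable-to-one colorings. The order type $\omega_1$ is optimal.

Along the way we obtain a closed version of Chang's Conjecture: under $\MM$, every function from $[\omega_2]^{<\omega}$ to $\omega_1$ takes only countably many values on the finite subsets of some closed set of order type $\omega_1$.
\end{abstract}

\maketitle

\section{Introduction}

\begin{Definition}
Let $f$ be a coloring of $[\omega_2]^2$ with any number of colors. We write $f(\alpha,\beta)$ for the color of the pair $\alpha<\beta$.
\begin{enumerate}
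\item A set $A\subseteq\omega_2$ is \emph{rainbow} if $f$ is one-to-one on $[A]^2$.
\item A set $A\subseteq\omega_2$ is \emph{closed} if it contains all its limit points below $\sup A$.
\item $f$ is \emph{type-bounded} if no color is used on more than $\aleph_1$ pairs, and there is one ordinal $\gamma<\omega_2$ such that all the sections
$$\{\alpha<\beta: f(\alpha,\beta)=x\}\qquad(\beta<\omega_2,\ x\text{ a color})$$
have order type at most $\gamma$.
\end{enumerate}
\end{Definition}

The first requirement in (3) is automatic for \emph{normal} colorings, those in which the color of a pair determines its larger element. Every countable-to-one coloring is type-bounded, with $\gamma=\omega_1$. A type-bounded coloring, however, may have uncountable sections, and it may use only countably many colors on the pairs with a given larger element.

Rainbow Ramsey theory asks for large rainbow sets for colorings which do not repeat any color too often. Todorcevic \cite{To83} showed that consistently every coloring of $[\omega_1]^2$ which uses each color at most twice has an uncountable rainbow set. Abraham, Cummings and Smyth \cite{ACS} investigated larger cardinals, and used Martin's Maximum to find rainbow subsets of $\omega_2$. Garti and Zhang \cite{GZ} studied rainbow sets which are closed, or stationary in their supremum, and related the subject to variants of Chang's Conjecture.

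The closest earlier result is due to Jakob and Zhang \cite{JZ}. Answering a question from \cite{GZ}, they proved that it is consistent, relative to large cardinals, that every \textbf{countable-to-one} coloring of $[\omega_2]^2$ has a closed rainbow set of order type $\omega_1$. Among their open questions \cite[Section 9]{JZ} they single out \textbf{type-bounded} colorings, to which their method does not apply.

We settle this case. The axiom $\MM$, which is consistent relative to a supercompact cardinal \cite{FMS}, is recalled in the appendix.

\begin{Theorem}\label{thm.main}
Assume $\MM$. For each $\beta<\omega_2$ let $\sim_\beta$ be an equivalence relation on $\beta$. Suppose that for all but nonstationarily many $\beta$ of cofinality $\omega$ there is $\gamma_\beta<\beta$ such that every $\sim_\beta$-class has order type at most $\gamma_\beta$. Let $D\subseteq\omega_2$ be a club, and let $F:[\omega_2]^{<\omega}\to\omega_1$.

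Then there is a closed set $A\subseteq D$ of order type $\omega_1$ such that
\begin{enumerate}
\item[(a)] $\alpha\not\sim_\beta\alpha'$ whenever $\alpha<\alpha'<\beta$ are in $A$;
\item[(b)] $F$ takes only countably many values on $[A]^{<\omega}$.
\end{enumerate}
\end{Theorem}

\begin{Conclusion}\label{con.rainbow}
Under $\MM$, every type-bounded coloring of $[\omega_2]^2$ has a closed rainbow set of order type $\omega_1$.
\end{Conclusion}

\begin{proof}
Let $\alpha\sim_\beta\alpha'$ mean $f(\alpha,\beta)=f(\alpha',\beta)$. Let $D$ be the set of all $\beta$ such that no color occurs both on $[\beta]^2$ and outside $[\beta]^2$. Each color is used on at most $\aleph_1$ pairs, so $D$ is a club. Take $A\subseteq D$ as in theorem \ref{thm.main}. Two pairs from $A$ with different larger elements have different colors by the choice of $D$. Two pairs with the same larger element have different colors by (a).
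\end{proof}

Chang's Conjecture is a consequence of Martin's Maximum, and so is the existence of closed sets of type $\omega_1$ inside stationary sets of ordinals of countable cofinality; see \cite{FMS}. Part (b) provides a Chang structure and a closed set at the same time.

\begin{Conclusion}
Under $\MM$, every structure on $\omega_2$ in a countable language has an elementary substructure $M$ such that $M\cap\omega_1$ is countable and $M$ contains a closed set of order type $\omega_1$.
\end{Conclusion}

\begin{proof}
Fix Skolem functions, and let $F(u)$ be the supremum of the countable ordinals in the Skolem hull of $u$. Apply theorem \ref{thm.main} with equality as $\sim_\beta$, and let $M$ be the hull of $A$.
\end{proof}

The following examples exist in ZFC. They show that the length of $A$ cannot be increased, and that the bound on the order types must not depend on the class.

\begin{Example}\
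\begin{enumerate}
\item By Milner and Rado \cite{MR}, every $\beta<\omega_2$ can be partitioned into sets $P_{\beta,n}$ $(n<\omega)$ of order type less than the ordinal power $\omega_1^{\,\omega}$. Let $f(\alpha,\beta)=(n,\beta)$ for $\alpha\in P_{\beta,n}$. This coloring is type-bounded and has no rainbow set of order type $\omega_1+1$.
\item Partition each $\beta$ of cofinality $\omega$ into bounded intervals, using an increasing cofinal $\omega$-sequence, and let $\sim_\beta$ be the resulting equivalence relation. Every class has order type less than $\beta$. But (a) fails for every set of order type $\omega\cdot2+1$ which is closed: its first $\omega$ points are covered by finitely many classes of its last point.
\end{enumerate}
\end{Example}

The proof of theorem \ref{thm.main} uses two forcing notions.
\begin{enumerate}
\item The first has countable conditions and adds a closed set $C$ satisfying (b). On $C$ the order types of the equivalence classes are bounded by a single \emph{countable} ordinal. This is done in section \ref{section.chang}.
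\item The second has finite conditions and adds a closed subset of $C$ satisfying (a). This is done in section \ref{section.thin}.
\end{enumerate}
Both rely on lemma \ref{lemma.main}, which allows us to add the supremum of a suitably chosen $\omega$-sequence to a countable model without adding countable ordinals. We prove it in section \ref{section.limit}.

Several tools are borrowed. Lemma \ref{lemma.one} is a known strong form of Chang's Conjecture, and its connection with Namba forcing is due to Shelah \cite[Chapter XII]{Sh}. The second forcing uses Todorcevic's method of models as side conditions \cite{To89}, together with Baumgartner's way of adding a club by finite conditions \cite{Ba}.

\begin{Notation}
From now on we assume $\MM$. Fix a regular $\theta>2^{2^{\aleph_2}}$. A \emph{model} is a countable elementary submodel of $(H_\theta,\in)$.

Let $N$ be a countable elementary submodel of $H_\theta$ or of $H_{\omega_3}$. We write $\delta(N)=N\cap\omega_1$. For $B\subseteq\omega_2$ let
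$$N(B)=\{h(\bar b):\ k<\omega,\ \bar b\in B^k,\ h\in N\text{ is a function with domain }\omega_2^k\}.$$
We say that $B$ is \emph{harmless for $N$} if $N(B)\cap\omega_1=\delta(N)$. For a single ordinal we write $N(\alpha)$, and call $\alpha$ harmless if $\{\alpha\}$ is.
\end{Notation}

\begin{Fact}\label{fact.hull}\
\begin{enumerate}
\item $N(B)$ is the smallest elementary submodel (of $H_\theta$ or $H_{\omega_3}$, respectively) which includes $N\cup B$. In particular $N(B)(B')=N(B\cup B')$.
\item $N(B)$ is the union of the $N(u)$ for finite $u\subseteq B$.
\item If $N$ is a model, then $N(B)\cap H_{\omega_3}=(N\cap H_{\omega_3})(B)$.
\item If $B$ is harmless for $N$ and $\gamma\in N\cap\omega_2$, then $N(B)\cap\gamma=N\cap\gamma$.
\end{enumerate}
\end{Fact}

\begin{proof}
(1) is the Tarski--Vaught test, since witnesses can be chosen by functions on $\omega_2^k$. (2) is clear. For (3), replace by $0$ all values of $h$ outside $H_{\omega_3}$. For (4), if $\gamma>0$ use a map in $N$ from $\omega_1$ onto $\gamma$.
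\end{proof}

\section{A closed Chang set}\label{section.chang}

\begin{Lemma}\label{lemma.one}
Let $N$ be a model, and let $X\in N$ be unbounded in $\omega_2$. Then unboundedly many $\alpha\in X$ are harmless for $N$.
\end{Lemma}

\begin{proof}
Let $\N$ be the set of countable $N'\prec H_{\omega_3}$ for which the harmless ordinals are bounded in $\omega_2$, and suppose that $\N$ is stationary. By fact \ref{fact.reflection} there is a continuous increasing sequence $(W_\xi:\xi<\omega_1)$ of countable sets whose union includes $\omega_1$, with $W_\xi\in\N$ for stationarily many $\xi$. Pick $\alpha<\omega_2$ which is harmless for none of the $W_\xi\in\N$. For club many $\xi$ we have $h(\alpha)\in W_\xi$ whenever $h\in W_\xi$ and $h(\alpha)\in\omega_1$. This is a contradiction.

So $\N$ is nonstationary. The model $N$ contains a club disjoint from $\N$, and $N\cap H_{\omega_3}$ belongs to this club. By \ref{fact.hull}(3), unboundedly many $\alpha$ are harmless for $N$. If $\alpha$ is harmless, then so is $\min(X\setminus\alpha)$, which lies in $N(\alpha)$.
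\end{proof}

An increasing union of harmless sets is harmless. The difficulty is to add its supremum. We will be able to do so whenever the sets can be chosen with enough freedom.

\begin{Definition}
Let $N$ be a countable elementary submodel of $H_\theta$ or $H_{\omega_3}$. An \emph{$N$-tree} is a nonempty set $\T$ of finite sequences $(B_0,\dots,B_n)$, closed under nonempty initial segments, such that for every $(B_0,\dots,B_n)\in\T$:
\begin{enumerate}
\item $B_0\subseteq\dots\subseteq B_n$ are countable subsets of $\omega_2$ which are harmless for $N$;
\item for every unbounded $X\subseteq\omega_2$ in $N(B_n)$ and every $\eta<\omega_2$ there is $B'$ with $(B_0,\dots,B_n,B')\in\T$ and $B'\cap X\not\subseteq\eta$.
\end{enumerate}
A \emph{branch} is a sequence $(B_n:n<\omega)$ all of whose nonempty finite initial segments are in $\T$. Its \emph{union} is $\bigcup_nB_n$.
\end{Definition}

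By \ref{fact.hull}(3), a model $N$ and its trace $N\cap H_{\omega_3}$ have the same trees.

\begin{MainLemma}\label{lemma.main}
There is a proper normal ideal $I$ on $\omega_2$, containing all nonstationary sets and the set of all ordinals whose cofinality is not $\omega$, with the following property.

Let $N$ be a model with $I\in N$, let $S\in N$ be a subset of $\omega_2$ which is not in $I$, and let $\T$ be an $N$-tree. Then $\T$ has a branch whose union $B$ has no largest element, and such that for $\beta=\sup B$:
\begin{enumerate}
\item $\beta\in S$;
\item $B\cup\{\beta\}$ is harmless for $N$;
\item $\beta\notin X$ for all $X\in I\cap N(B)$.
\end{enumerate}
\end{MainLemma}

The proof is postponed to section \ref{section.limit}. We first derive theorem \ref{thm.main} from it.

\begin{Setup}
Let $(\sim_\beta:\beta<\omega_2)$, $D$ and $F$ be as in theorem \ref{thm.main}. Since $I$ is normal, there are a set $S_0\subseteq D$ with $S_0\notin I$ and an ordinal $\gamma<\omega_2$ such that for $\beta\in S_0$ all $\sim_\beta$-classes have order type at most $\gamma$. Fix a model $N_0$ containing $I$, $S_0$, $\gamma$, $F$ and $(\sim_\beta:\beta<\omega_2)$. Let
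$$\varepsilon=\otp(N_0\cap\gamma).$$
This is a countable ordinal.
\end{Setup}

\begin{Definition}
$\PP$ is the set of all nonempty countable $B\subseteq\omega_2$ such that
\begin{enumerate}
\item $B$ is closed and has a largest element;
\item $B$ is harmless for $N_0$;
\item if $\beta$ is a limit point of $B$ and $X\in I\cap N_0(B\cap\beta)$, then $\beta\notin X$.
\end{enumerate}
We let $B'\le B$ if $B'$ end-extends $B$.
\end{Definition}

Clearly $\{0\}\in\PP$. If $B\in\PP$ and $\alpha>\max B$ is harmless for $N_0(B)$, then $B\cup\{\alpha\}\in\PP$.

\begin{Lemma}\label{lemma.sequence}
Let $B_0\in\PP$, and let $S\in N_0(B_0)$ be a subset of $\omega_2$ which is not in $I$. Let $M$ be a model containing $N_0$, $\PP$ and $B_0$. Then there are conditions $B_0\ge B_1\ge\cdots$ such that
\begin{enumerate}
\item every dense open subset of $\PP$ in $M$ contains some $B_n$;
\item each $B_n$ is an element of some model $M'\supseteq M$ with $\delta(M')=\delta(M)$;
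\item $B=\bigcup_nB_n$ has no largest element, $\sup B\in S$, and $B\cup\{\sup B\}\in\PP$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $(\D_n:n<\omega)$ list the dense open subsets of $\PP$ in $M$. Let $\T$ consist of all finite decreasing sequences $(B_0,\dots,B_n)$ of conditions, starting with the given $B_0$, whose terms satisfy (2) and in which $B_{k+1}\in\D_k$ for $k<n$.

We check that $\T$ is an $N_0(B_0)$-tree. Only the branching requirement needs proof. Let $(B_0,\dots,B_n)\in\T$, let $X\in N_0(B_n)$ be unbounded, and let $\eta<\omega_2$. Take a model $M'\ni B_n$ as in (2). Then $N_0(B_n)$ is an element and a subset of $M'$. Hence
$$X'=\{\alpha\in X:\alpha\text{ is harmless for }N_0(B_n)\}$$
belongs to $M'$, and it is unbounded by lemma \ref{lemma.one}. Apply the same lemma to $M'$ and $X'$. We get $\alpha\in X'$, above $\eta$ and $\max B_n$, which is harmless for $M'$. Now $B\sb n\cup\{\alpha\}$ is a condition in the model $M'(\alpha)$, so it has an extension $B'\in\D_n\cap M'(\alpha)$. Then $(B_0,\dots,B_n,B')\in\T$, as required.

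Apply lemma \ref{lemma.main} to $N_0(B_0)$, $S$ and $\T$. The resulting branch satisfies (1) and (2). Let $B$ be its union and $\beta=\sup B\in S$. The set $B\cup\{\beta\}$ is closed, and harmless by \ref{lemma.main}(2). Requirement (3) in the definition of $\PP$ holds at $\beta$ by \ref{lemma.main}(3). At smaller limit points it is inherited from the $B_n$.
\end{proof}

Let $G\subseteq\PP$ be generic over $V$, and let $C=\bigcup G$. We continue to write $N_0$, $I$, $S_0$ and so on for the objects of $V$.

\begin{Lemma}\label{lemma.C}
$\PP$ adds no new $\omega$-sequences of ordinals, and $C$ is a closed unbounded subset of $\omega_2^V$ of order type $\omega_1$. If $c:\omega_1\to C$ is its increasing enumeration, then the following hold in $V[G]$.
\begin{enumerate}
\item $F(u)<\delta(N_0)$ for all finite $u\subseteq C$.
\item If $\beta\in C\cap S_0$, then each $\sim_\beta$-class meets $C$ in a set of order type at most $\varepsilon$.
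\item If $j<\omega_1$ is a limit ordinal and $X\in I\cap N_0(C\cap c(j))$, then $c(j)\notin X$.
\item If $S\in N_0(C)$ is a subset of $\omega_2^V$ which is not in $I$, and $T\in V$ is a subset of $\omega_1$ which is stationary in $V$, then $\{j\in T:c(j)\in S\}$ is stationary.
\end{enumerate}
\end{Lemma}

\begin{proof}
By lemma \ref{lemma.sequence} with $S=S_0$, the intersection of countably many dense open sets is dense. So no $\omega$-sequences are added. By lemma \ref{lemma.one}, $C$ is unbounded in $\omega_2^V$. It is closed, its proper initial segments are countable, and it has no countable cofinal subset. Hence its order type is $\omega_1$. In particular, for each $\xi<\omega_1$ the conditions of order type greater than $\xi$ form a dense open set.

(1) and (3) are immediate from the definition of $\PP$.

For (2), let $E$ be a $\sim_\beta$-class. For $\alpha\in E\cap C$ the ordinal $\otp(E\cap\alpha)$ is less than $\gamma$. It is definable from $\alpha$, $\beta$ and parameters in $N_0$, so by \ref{fact.hull}(4) it belongs to $N_0\cap\gamma$. Thus $\alpha\mapsto\otp(E\cap\alpha)$ is an increasing map from $E\cap C$ into $N_0\cap\gamma$.

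For (4), let $B_0$ be any condition with $S\in N_0(B_0)$, and let $\dot E\in H_\theta$ be a name for a club in $\omega_1$. Choose a model $M$ containing $N_0$, $\PP$, $B_0$ and $\dot E$, with $\delta:=\delta(M)\in T$. Take $(B_n:n<\omega)$ and $B$ from lemma \ref{lemma.sequence}.

By \ref{lemma.sequence}(2), each $B_n$ has order type less than $\delta$. By \ref{lemma.sequence}(1), these order types are cofinal in $\delta$. So $\otp(B)=\delta$. For each $\xi<\delta$ some $B_n$ decides $\min(\dot E\setminus\xi)$. The value lies in every model which includes $M$ and contains $B_n$, so it is less than $\delta$. Therefore $B\cup\{\sup B\}$ forces that $\delta\in\dot E\cap T$ and $c(\delta)=\sup B\in S$. Now (4) follows by density.
\end{proof}

\section{Rainbow subsets}\label{section.thin}

Until the proof of the theorem at the end of this section we work in $V[G]$. We will use the following property of an ordinal of the form $\omega^\zeta$: a finite union of sets of ordinals, each of order type less than $\omega^\zeta$, has order type less than $\omega^\zeta$.

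\begin{Definition}
Let $L$ be the set of limit ordinals $j<\omega_1$ with $c(j)\in S_0$. For $j\in L$ and $i,i'<j$ let
$$i\approx_j i'\quad\Longleftrightarrow\quad c(i)\sim_{c(j)}c(i').$$
Let $s\subseteq L$ be finite.
\begin{enumerate}
\item An ordinal $j\in L$ \emph{separates} $s$ if $s\subseteq j$ and distinct elements of $s$ are $\approx_j$-inequivalent.
\item $s$ is \emph{good} if every $j\in s$ separates $s\cap j$, and some $j^*\in L$ separates $s$.
\end{enumerate}
\end{Definition}

By \ref{lemma.C}(2), all $\approx_j$-classes have order type at most $\varepsilon$. By \ref{lemma.C}(4), $L$ is nonempty, so the empty set is good. The next lemma shows that the single witness $j^*$ leaves ample room for extension.

\begin{Lemma}\label{lemma.good}
If $s$ is good and $T\in V$ is stationary in $V$, then there are stationarily many $j\in T$ such that $s\cup\{j\}$ is good.
\end{Lemma}

\begin{proof}
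Let $S$ be the set of all $\beta\in S_0$ such that $c[s]\subseteq\beta$ and the elements of $c[s]$ are pairwise $\sim_\beta$-inequivalent. Then $S\in N_0(c[s])$. Some $j\in L$ separates $s$, and for this $j$ we have $c(j)\in S$. By \ref{lemma.C}(3), $S\notin I$. So by \ref{lemma.C}(4) the set
$$Y=\{j\in T\cap L: j\text{ separates }s\}$$
is stationary.

Let $Y'$ be the set of $j\in Y$ for which $s\cup\{j\}$ is not good. It is enough to show that $Y'$ is countable. Otherwise choose $j^*\in Y$ such that $Y'\cap j^*$ has order type at least $\omega^{\varepsilon+1}$. The finitely many $\approx_{j^*}$-classes which meet $s$ cannot cover $Y'\cap j^*$. If $j\in Y'\cap j^*$ lies outside them, then $j^*$ separates $s\cup\{j\}$. Since $j$ separates $s$, the set $s\cup\{j\}$ is good, a contradiction.
\end{proof}

\begin{Definition}
$\RR$ is the set of all pairs $p=(\K_p,J_p)$ such that
\begin{enumerate}
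\item $\K_p$ is a finite $\in$-chain of countable elementary submodels of $H_{\omega_2}$ (as computed in $V[G]$), each containing $\varepsilon$;
\item the set $s_p=\{K\cap\omega_1:K\in\K_p\}$ is good;
\item $J_p$ is a finite set of intervals $(\xi,\eta]$ of countable ordinals, each disjoint from $s_p$.
\end{enumerate}
We let $q\le p$ if $\K_q\supseteq\K_p$ and $J_q\supseteq J_p$.
\end{Definition}

\begin{Lemma}\label{lemma.generic}
Let $\lambda$ be a sufficiently large regular cardinal, and let $K^*\prec H_\lambda$ be countable with $\RR,\varepsilon\in K^*$. If $K:=K^*\cap H_{\omega_2}$ belongs to $\K_p$, then $p$ is $(K^*,\RR)$-generic.
\end{Lemma}

\begin{proof}
Let $\D\in K^*$ be dense, and let $r\le p$ be in $\D$. We will find $q\in\D\cap K^*$ compatible with $r$.

Let $K=K_1\in\dots\in K_k$ be the part of $\K_r$ from $K$ on, and put $\delta_l=K_l\cap\omega_1$. Let $\K^-$ be the rest of $\K_r$, and let $J^-$ be the set of intervals in $J_r$ which lie below $\delta_1$. Both $\K^-$ and $J^-$ belong to $K$. The other intervals in $J_r$ lie above $\delta_1$, because $\delta_1\in s_r$.

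Let $\F_k$ be the set of all tuples $(\xi_1,\dots,\xi_k)$ for which there is $q\in\D$ with the following properties:
\begin{itemize}
\item $J_q\supseteq J^-$;
\item the chain $\K_q$ consists of $\K^-$ followed by $k$ further models, whose intersections with $\omega_1$ are $\xi_1<\dots<\xi_k$.
\end{itemize}
The condition $r$ shows that $(\delta_1,\dots,\delta_k)\in\F_k$. For $l=k,\dots,1$ let
$$\F_{l-1}=\{t:\ t^\frown\xi\in\F_l\text{ for uncountably many }\xi\}.$$
All these sets belong to $K$, and hence to every $K_l$.

If $(\delta_1,\dots,\delta_l)\in\F_l$, then the set $\{\xi:(\delta_1,\dots,\delta_{l-1},\xi)\in\F_l\}$ belongs to $K_l$ and contains $\delta_l\notin K_l$. So it is uncountable, that is, $(\delta_1,\dots,\delta_{l-1})\in\F_{l-1}$. By downward induction the empty sequence is in $\F_0$.

Fix $j^*\in L$ which separates $s_r$. We choose $\xi_1,\dots,\xi_k<\delta_1$ successively, so that $(\xi_1,\dots,\xi_l)\in\F_l$ and
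\begin{itemize}
\item[$(*)$] for each $j\in\{\delta_1,\dots,\delta_k,j^*\}$, the ordinal $\xi_l$ is not $\approx_j$-equivalent to any element of $(s_r\cap j)\cup\{\xi_1,\dots,\xi_{l-1}\}$.
\end{itemize}
This is possible. Indeed, the set of $\xi$ with $(\xi_1,\dots,\xi_{l-1},\xi)\in\F_l$ is uncountable and belongs to $K$, so its intersection with $\delta_1$ has order type $\delta_1=\omega^{\delta_1}$. Requirement $(*)$ excludes only finitely many classes, each of order type at most $\varepsilon<\delta_1$.

By elementarity there is $q\in\D\cap K^*$ witnessing $(\xi_1,\dots,\xi_k)\in\F_k$. Note that $q\in K$. We claim that $(\K_q\cup\K_r,\ J_q\cup J_r)$ is a condition.

The set $\K_q\cup\K_r$ is the chain $\K_q$ followed by $K_1,\dots,K_k$. The intervals in $J_q$ avoid $s_q$ and lie below $\delta_1$. The intervals in $J_r\setminus J_q$ avoid $s_r$ and lie above $\delta_1$. So all intervals avoid $s:=s_q\cup s_r$.

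It remains to see that $s$ is good. If $j\in s_q$, then $s\cap j=s_q\cap j$, and $j$ separates this set because $s_q$ is good. If $j\in\{\delta_1,\dots,\delta_k,j^*\}$, then $s\cap j=(s_r\cap j)\cup\{\xi_1,\dots,\xi_k\}$. Here $j$ separates $s_r\cap j$, and so by $(*)$ it separates $s\cap j$. Finally, $s\subseteq j^*$.
\end{proof}

\begin{Lemma}\label{lemma.R}
$\RR$ preserves $\omega_1$, and every subset of $\omega_1$ which is stationary in $V$ is stationary after forcing with $\RR$ over $V[G]$. If $H\subseteq\RR$ is generic, then $A_H=\bigcup_{p\in H}s_p$ is a club in $\omega_1$.
\end{Lemma}

\begin{proof}
Let $T$ be stationary in $V$, and let $p\in\RR$. By lemma \ref{lemma.good} there is a countable $K^*\prec H_\lambda$, containing $\RR$, $\varepsilon$, $p$ and any prescribed name, such that $j=K^*\cap\omega_1$ is in $T$ and $s_p\cup\{j\}$ is good. Then
$$(\K_p\cup\{K^*\cap H_{\omega_2}\},\ J_p)$$
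is an extension of $p$, and it is $(K^*,\RR)$-generic by lemma \ref{lemma.generic}. This proves the preservation statements. It also shows that $A_H$ is unbounded.

Let $j<\omega_1$ be a limit ordinal. If $j\notin s_p$, we may extend $p$ by adding an interval $(\xi,j]$ with $\xi<j$. The extension forces that $j$ is not a limit point of $A_H$. So by density $A_H$ is closed.
\end{proof}

\subsection*{Proof of theorem \ref{thm.main}}
We return to $V$. By lemmas \ref{lemma.C} and \ref{lemma.R}, the iteration $\PP*\dot\RR$ preserves stationary subsets of $\omega_1$. Let $\dot a$ name the increasing enumeration of $c[A_H]$. It is forced that $\dot a:\omega_1\to S_0$ is increasing and continuous, that its range satisfies (a), and that $F$ is less than $\delta(N_0)$ on all finite subsets of its range.

By fact \ref{fact.MM} there is an elementary submodel $W$ of size $\aleph_1$, including $\omega_1$ and containing $\dot a$, with a $W$-generic filter $g$ for $\PP*\dot\RR$. For $\xi<\omega_1$ let $a(\xi)\in W$ be the value of $\dot a(\xi)$ decided by $g$, and let $A$ be the range of $a$.

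Any finitely many values of $a$ are decided by one condition. Hence $a$ is increasing, $A\subseteq S_0\subseteq D$, and (a) and (b) hold. If $\xi$ is a limit ordinal and $\eta<a(\xi)$, then $\eta\in W$. So some condition in $g$ forces $\dot a(\zeta)>\eta$ for a specific $\zeta<\xi$. Thus $a$ is continuous, and $A$ is closed. \qed

\section{Limits of countable cofinality}\label{section.limit}

In this section we prove lemma \ref{lemma.main}. We first find the required branches in an extension by Namba forcing $\Nm$ (see \ref{def.namba}), where the supremum is $\omega_2^V$. Then we use $\MM$ to reflect them into $V$.

\begin{Lemma}\label{lemma.fusion}
Let $N$ be a model, let $U\in\Nm\cap N$, and let $\T$ be an $N$-tree. Then some $U'\le U$ forces that $\T$ has a branch, with union $B$, such that
\begin{enumerate}
\item $B$ is cofinal in $\omega_2^V$;
\item every name in $N(B)$ for an element of $\omega_1^V$ has value less than $\delta(N)$.
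\end{enumerate}
\end{Lemma}

\begin{proof}
Let $s$ be the stem of $U$. We define the nodes $t\supseteq s$ of $U'$ by recursion on their length. To each we attach a sequence $\tau_t\in\T$ with last term $B_t$, and a condition $U_t\in N(B_t)$ with stem $t$. We also fix a list $(\dot\xi_{t,m}:m<\omega)$ of all names in $N(B_t)$ for elements of $\omega_1^V$.

Let $\tau_s$ be any sequence of length one in $\T$, and let $U_s=U$.

Suppose that $t$ has been treated. The set $X=\{\alpha:t^\frown\alpha\in U_t\}$ is unbounded and belongs to $N(B_t)$. Let $Y$ be the set of those $\alpha\in X$ which belong to the last term of some immediate successor of $\tau_t$ in $\T$. Since $\T$ is an $N$-tree, $Y$ is unbounded. The immediate successors of $t$ in $U'$ will be the nodes $t'=t^\frown\alpha$ with $\alpha\in Y$.

For such a $t'$ let $\tau_{t'}$ be an immediate successor of $\tau_t$ with $\alpha\in B_{t'}$. The model $N(B_{t'})$ contains $U_t$ and $t'$. By fact \ref{fact.pure} and elementarity, it contains a condition $U_{t'}\le U_t$ with stem $t'$ which decides the finitely many names
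$$\dot\xi_{u,m}\qquad(s\subseteq u\subseteq t,\ \ m\le|t|).$$
The values lie in $N(B_{t'})\cap\omega_1=\delta(N)$.

This defines a condition $U'\le U$. For each node $t\supseteq s$ of $U'$, all nodes of $U'$ comparable with $t$ belong to $U_t$. Hence a generic filter containing $U'$ contains $U_t$ for all such $t$ along the generic sequence. The corresponding $\tau_t$ form a branch of $\T$. Its union $B$ contains a tail of the generic sequence, which gives (1). Every name as in (2) belongs to one of the $N(B_t)$, and is decided at a later node with a value less than $\delta(N)$.
\end{proof}

\begin{Fact}
$\Nm$ preserves stationary subsets of $\omega_1$.
\end{Fact}

\begin{proof}
This is well known, and it also follows from the above. For any model $N$, the finite increasing sequences of countable harmless sets form an $N$-tree, by lemma \ref{lemma.one}. So by lemma \ref{lemma.fusion}, $\Nm$ is semiproper.
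\end{proof}

\begin{Definition}
Let $H=H_{\omega_3}^V$ and $\QQ=\Nm*\dot{\Col}(\omega_1,H)$. This forcing preserves stationary subsets of $\omega_1$. Let $\dot\pi$ name the generic map from $\omega_1$ onto $H$.

Fix a large regular $\chi>\theta$, and let $\W$ be the stationary set of all $W\prec H_\chi$ which are as in fact \ref{fact.MM} for $\QQ$. For $W\in\W$ let $\beta_W$ be the ordinal $W\cap\omega_2$. We define
$$I=\bigl\{X\subseteq\omega_2:\ \{W\in\W:\beta_W\in X\}\text{ is nonstationary}\bigr\}.$$
\end{Definition}

\begin{Fact}\label{fact.ideal}\
\begin{enumerate}
\item $I$ is a proper normal ideal containing all nonstationary sets.
\item Each $\beta_W$ has cofinality $\omega$.
\item For all but nonstationarily many $W\in\W$ we have $\beta_W\notin X$ for all $X\in I\cap W$.
\end{enumerate}
\end{Fact}

\begin{proof}
(1) follows from the pressing down lemma for $\W$, and from the fact that $\beta_W$ belongs to every club of $\omega_2$ in $W$. For (2), a $W$-generic filter interprets the Namba sequence as a cofinal $\omega$-sequence in $\beta_W$. If (3) failed, pressing down would give a single $X\in I$ with $\beta_W\in X$ for stationarily many $W\in\W$.
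\end{proof}

\subsection*{Proof of lemma \ref{lemma.main}}
By \ref{fact.hull}(3), the property asserted in the lemma depends only on $N\cap H$. Let $\N$ be the set of all countable $N\prec H$ for which it fails, for some $S\in N$ and some $N$-tree. It is enough to show that $\N$ is nonstationary. Indeed, $\N$ is definable in $H_\theta$ from $I$, so every model containing $I$ then contains a club disjoint from $\N$, and its trace on $H$ lies in that club.

Suppose that $\N$ is stationary. After pressing down and shrinking $\N$, we may assume that the same set $S\notin I$ is used for all $N\in\N$. For each $N\in\N$ fix an $N$-tree $\T_N$ with no branch as in the lemma.

In the extension by $\Nm$, let $\X$ be the set of all countable $x\subseteq H$ for which there are $N\in\N$ and a branch of $\T_N$, with union $B$, such that
$$B\text{ is cofinal in }\omega_2^V,\qquad N\cup B\subseteq x,\qquad x\cap\omega_1=\delta(N).$$

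We claim that $\X$ is forced to be stationary. Let $U\in\Nm$, and let $\dot h\in H_\theta$ name a function from $[H]^{<\omega}$ to $H$. Choose a model $N^*$ containing $U$ and $\dot h$, with $N:=N^*\cap H\in\N$. Apply lemma \ref{lemma.fusion} to $N^*$, $U$ and $\T_N$, and force below the resulting $U'$. Let $B$ be the union of the branch obtained, and let $x$ be the closure of $N\cup B$ under $h$. Every element of $x$ has a name in $N^*(B)$. If the element is a countable ordinal, we may take a name which is forced to be in $\omega_1^V$. Hence $x\cap\omega_1=\delta(N)$, and $x\in\X$. This proves the claim.

The collapse is countably closed, so it preserves the stationarity of $\X$. Therefore $\QQ$ forces that
$$\dot Z=\{\delta<\omega_1:\ \dot\pi[\delta]\in\X\text{ and }\dot\pi[\delta]\cap\omega_1=\delta\}$$
is stationary.

Since $S\notin I$, we can choose $W\in\W$ with $\beta:=\beta_W\in S$ which satisfies \ref{fact.ideal}(3) and contains $\dot\pi$, $\dot Z$ and $(\T_N:N\in\N)$. Let $g$ be a filter for $W$ as in fact \ref{fact.MM}. It interprets $\dot\pi$ as a function $\pi:\omega_1\to W\cap H$, and $\dot Z$ as a stationary set $Z$.

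Choose $\delta\in Z$ with the following closure property, which holds on a club:
\begin{itemize}
\item[$(**)$] if $h\in\pi[\delta]$ is a function, $\bar b$ is a finite sequence from $\pi[\delta]\cup\{\beta\}$, and $h(\bar b)$ is a countable ordinal, then $h(\bar b)<\delta$.
\end{itemize}
Some condition in $g$ forces $\delta\in\dot Z$. In $W$ there are names $\dot N$ and $(\dot B_n:n<\omega)$ which are forced to witness $\dot\pi[\delta]\in\X$ whenever $\delta\in\dot Z$. Each of $\dot N$ and the $\dot B_n$ may be taken to name an element of $V$. So $g$ decides them, with values $N$ and $B_n$ in $W$. Then $N\in\N$, $\delta(N)=\delta$, and $(B_n:n<\omega)$ is a branch of $\T_N$ lying in $V$. Let $B$ be its union.

The sets $N$ and $B_n$ are countable elements of $W$, so $N\cup B\subseteq W$. In particular $B\subseteq\beta$ and $N(B)\subseteq W$. Since $g$ is $W$-generic, it also supplies
\begin{itemize}
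\item for each $\eta<\beta$, an $n$ with $B_n\not\subseteq\eta$;
\item for each $y\in N\cup B$, an ordinal $\xi<\delta$ with $\pi(\xi)=y$.
\end{itemize}
Thus $B$ has no largest element, $\sup B=\beta\in S$, and $N\cup B\subseteq\pi[\delta]$. By $(**)$, the set $B\cup\{\beta\}$ is harmless for $N$. By \ref{fact.ideal}(3), $\beta\notin X$ for all $X\in I\cap N(B)$.

So this branch has all the properties listed in the lemma, contrary to the choice of $\T_N$. This completes the proof of lemma \ref{lemma.main}, and with it the proof of theorem \ref{thm.main}. \qed

\section{Appendix: set theoretic assumptions}

\begin{Definition}
$\MM$ is the following statement. Let $\mathbb S$ be a forcing notion which preserves stationary subsets of $\omega_1$. Given $\aleph_1$ dense subsets of $\mathbb S$ and $\aleph_1$ names for stationary subsets of $\omega_1$, there is a filter $g\subseteq\mathbb S$ which meets the dense sets, such that for each of the names $\dot Z$ the set
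$$\dot Z^g=\{\xi<\omega_1:\ \text{some }q\in g\text{ forces }\xi\in\dot Z\}$$
is stationary.
\end{Definition}

Omitting the names gives Martin's Maximum. Both axioms hold in the model constructed from a supercompact cardinal by Foreman, Magidor and Shelah \cite{FMS}. Some large cardinal is needed for theorem \ref{thm.main}, since part (b) implies Chang's Conjecture.

We use $\MM$ in the following standard form, which goes back to Woodin; see \cite[Chapter 2]{Wo} and \cite{Vi}. A family of subsets of $H_\chi$ is called stationary if for every function from $[H_\chi]^{<\omega}$ to $H_\chi$ it has a member closed under that function.

\begin{Fact}\label{fact.MM}
Assume $\MM$. Let $\mathbb S$ preserve stationary subsets of $\omega_1$, and let $\chi$ be a sufficiently large regular cardinal. Then there are stationarily many $W\prec H_\chi$ of size $\aleph_1$, with $\omega_1\cup\{\mathbb S\}\subseteq W$, for which there is a filter $g\subseteq\mathbb S\cap W$ such that
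\begin{enumerate}
\item $g$ is $W$-generic, that is, it meets every dense subset of $\mathbb S$ in $W$;
\item $\dot Z^g$ is stationary for every name $\dot Z\in W$ for a stationary subset of $\omega_1$.
\end{enumerate}
\end{Fact}

The next fact is a consequence of Martin's Maximum \cite{FMS}.

\begin{Fact}\label{fact.reflection}
If $\N\subseteq[H_{\omega_3}]^{\aleph_0}$ is stationary, then there is $W\subseteq H_{\omega_3}$ of size $\aleph_1$, with $\omega_1\subseteq W$, such that $\N\cap[W]^{\aleph_0}$ is stationary in $[W]^{\aleph_0}$.
\end{Fact}

Finally we specify our version of Namba forcing; see \cite[Chapter XI]{Sh}.

\begin{Definition}\label{def.namba}
$\Nm$ consists of all trees $U\subseteq\omega_2^{<\omega}$ which have a node $s$, the \emph{stem}, such that every node is comparable with $s$ and every node extending $s$ has $\aleph_2$ immediate successors in $U$. The order is inclusion. A generic filter determines an $\omega$-sequence whose range is cofinal in $\omega_2^V$.
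\end{Definition}

\begin{Fact}\label{fact.pure}
If $U\in\Nm$ and $\dot\xi$ is a name for an element of $\omega_1^V$, then some extension of $U$ with the same stem decides $\dot\xi$.
\end{Fact}

\begin{proof}
Let $s$ be the stem of $U$. Call a node $t\supseteq s$ decisive if some extension of $U$ with stem $t$ decides $\dot\xi$. Suppose that $t$ has $\aleph_2$ decisive immediate successors. Then $\aleph_2$ of the witnessing conditions decide the same value, and their union shows that $t$ is decisive.

Hence, if $s$ were not decisive, the nodes of $U$ with no decisive initial segment would form a condition. The stem of any extension of this condition which decides $\dot\xi$ would be decisive, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACS}
U.~Abraham, J.~Cummings and C.~Smyth,
\emph{Some results in polychromatic Ramsey theory},
J. Symbolic Logic \textbf{72} (2007), 865--896.

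\bibitem{Ba}
J.~E. Baumgartner,
\emph{Applications of the proper forcing axiom},
in: Handbook of Set-Theoretic Topology, North-Holland, 1984, 913--959.

\bibitem{FMS}
M.~Foreman, M.~Magidor and S.~Shelah,
\emph{Martin's Maximum, saturated ideals, and non-regular ultrafilters. Part I},
Ann. of Math. \textbf{127} (1988), 1--47.

\bibitem{GZ}
S.~Garti and J.~Zhang,
\emph{Stationary and closed rainbow subsets},
Ann. Pure Appl. Logic \textbf{172} (2021), 102887.

\bibitem{JZ}
H.~Jakob and J.~Zhang,
\emph{A topological rainbow Ramsey theorem},
arXiv:2605.03828 (2026).

\bibitem{MR}
E.~C. Milner and R.~Rado,
\emph{The pigeon-hole principle for ordinal numbers},
Proc. London Math. Soc. (3) \textbf{15} (1965), 750--768.

\bibitem{Sh}
S.~Shelah,
\emph{Proper and Improper Forcing},
second edition, Springer, 1998.

\bibitem{To83}
S.~Todorcevic,
\emph{Forcing positive partition relations},
Trans. Amer. Math. Soc. \textbf{280} (1983), 703--720.

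\bibitem{To89}
S.~Todorcevic,
\emph{Partition Problems in Topology},
Contemporary Mathematics 84, Amer. Math. Soc., 1989.

\bibitem{Vi}
M.~Viale,
\emph{Category forcings, $\mathsf{MM}^{+++}$, and generic absoluteness for the theory of strong forcing axioms},
J. Amer. Math. Soc. \textbf{29} (2016), 675--728.

\bibitem{Wo}
W.~H. Woodin,
\emph{The Axiom of Determinacy, Forcing Axioms, and the Nonstationary Ideal},
second edition, de Gruyter, 2010.

\end{thebibliography}

\end{document}
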